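\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ex}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\stp}{\stackrel{\P}{\to}}

\begin{document}
\title[The maximum of a heavy-tailed periodogram]{The maximum of the periodogram
of a heavy-tailed random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest periodogram ordinate of a stationary regularly varying
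lattice field with index $\alpha\in[1,2)$. For iid sequences, Mikosch, Resnick
and Samorodnitsky (2000) found the limit law for $\alpha<1$, but obtained only
tightness for $\alpha\in[1,2)$. We reduce the problem to the Fourier transform
of the exceedances of a high threshold. This gives a law of large numbers whose
constant is determined by the peak of an extremal spectral density of order
$\alpha$. After centering, the square root of the maximum has a totally skewed
$\alpha$-stable limit, under a condition on the peak which holds for all iid
and all non-negative fields. The results cover finite moving averages,
max-moving averages and Brown--Resnick fields.
\end{abstract}
\maketitle

\section{Introduction and motivation}

\subsection{A regularly varying random field}
Let $(X_t)_{t\in\Z^d}$, $d\ge1$, be real-valued and strictly stationary, and
write $\ov F(x)=\P(|X_0|>x)$. The field is {\em regularly varying with index
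$\alpha$} if, in the sense of finite-dimensional distributions,
\begin{equation}\label{eq:rv}
\P\big(x^{-1}(X_h)_{h\in\Z^d}\in\cdot\;\big|\;|X_0|>x\big)
\stackrel{w}{\to}\P(Y\,\Xi\in\cdot)\,,\qquad x\to\infty\,.
\end{equation}
Here $\P(Y>y)=y^{-\alpha}$, $y\ge1$, and the {\em spectral tail field}
$\Xi=(\Xi_h)$ is independent of $Y$ and has $|\Xi_0|=1$; see Basrak and
Planini\'c \cite{BP} and Wu and Samorodnitsky \cite{WS}. We fix an increasing
function $m\mapsto a_m$ with $m\,\ov F(a_m)\to1$. {\em Throughout,
$1\le\alpha<2$.}

\subsection{The maximum of the periodogram}
The field is observed on $\Lambda_n=\{1,\ldots,n\}^d$. We put $N=n^d$ and
$L=\log N$, and denote by $\cF_n$ the set of non-zero Fourier frequencies
$2\pi j/n$, $j\in\Z^d$, in the torus $\Pi^d=(\mathbb R/2\pi\Z)^d$. Our object is
\[
M_n=\max_{\lambda\in\cF_n}\Big|\sum_{t\in\Lambda_n}X_t\,\ex^{\ii\lambda\cdot t}\Big|\,.
\]
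Thus $M_n^2/N$ is the largest periodogram ordinate, on which Fisher's test for
a hidden periodicity is based.

The light-tailed case is well understood. For iid sequences with a moment of
order greater than two, Davis and Mikosch \cite{DM99} proved a Gumbel limit for
$M_n^2/N$. Lin and Liu \cite{LL} extended it to large classes of stationary
processes.

The infinite variance case was taken up by Mikosch, Resnick and Samorodnitsky
\cite{MRS}. For iid sequences with $\alpha<1$ they showed that $M_n/a_N$ has a
positive stable limit. For $1\le\alpha<2$ they showed that $M_n/a_N$ is not
tight, and found a larger normalization under which it is. For stable
coefficients and $\alpha>1$, the order $N^{1/\alpha}L^{1-1/\alpha}$ is also the
one given by the theory of Marcus and Pisier \cite{MP}. These results leave
open whether the normalized maximum converges, what its limit is, and how it
fluctuates. The same gap appears for the spectral norm of heavy-tailed
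circulant matrices, where the limit theorems of Bose, Hazra and Saha
\cite{BHS} require $\alpha<1$. To the best of our knowledge, these questions
have remained unanswered for $1\le\alpha<2$, even for iid data.

\subsection{The extremal spectral density}
The {\em extremogram} of Davis and Mikosch \cite{DM09} is
\[
\gamma(h)=\lim_{x\to\infty}\P\big(|X_h|>x\mid|X_0|>x\big)=\E[1\wedge|\Xi_h|^\alpha]\,.
\]
Mikosch and Zhao \cite{MZ} for time series, and Damek, Mikosch, Zhao and
Zienkiewicz \cite{DMZZ} for random fields, built a spectral analysis on it.
They keep only the exceedances of a high threshold, take the Fourier transform
of their indicators, and describe this {\em extremal periodogram} by the
extremal spectral density $\sum_h\gamma(h)\ex^{\ii\omega\cdot h}$. In
\cite{DMZZ} this leads to a Whittle estimator, with the ordinary periodogram
playing no role.

A similar transform appears in our analysis of the ordinary periodogram. We choose a threshold
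which is exceeded a power of $L$ times, and weight each exceedance by its
value. The Fourier transform of these few points determines $M_n$ up to
$o_\P(a_N)$. Write $\wh g(\omega)=\sum_hg_h\ex^{\ii\omega\cdot h}$ for a
summable array $g$. The relevant limit object is the {\em extremal spectral
density of order $\alpha$},
\begin{equation}\label{eq:falpha}
f_\alpha(\omega)=\E\bigg[\frac{|\wh\Xi(\omega)|^\alpha}{\sum_h|\Xi_h|^\alpha}\bigg]\,,
\quad\omega\in\Pi^d\,,\qquad f_*=\max_\omega f_\alpha(\omega)\,.
\end{equation}
We show that $f_*$ governs both the size and the fluctuations of $M_n$. For
example, for iid data with Pareto tails and $1<\alpha<2$,
\[
N^{-1/\alpha}M_n-\kappa_\alpha(\log N)^{1-1/\alpha}
\]
converges to a totally skewed $\alpha$-stable law, with an explicit constant
$\kappa_\alpha$. Roughly speaking, among $\ex^L$ frequencies there is one which
partly aligns the phases of the $L$ largest clusters of exceedances. The very
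largest clusters are aligned almost perfectly, and their sizes produce the
stable term.

Several tools are borrowed. Poisson limits for clusters go back to Davis and
Hsing \cite{DH}, and anchoring a cluster at one of its sites is taken from
\cite{BP}. The first and second moment argument over frequencies is that of
Derrida's random energy model \cite{De}. Describing the tail of a weighted sum
by a norm of the weights follows Montgomery-Smith \cite{MS} and Gluskin and
Kwapie\'n \cite{GK}.

Section~\ref{sec:prel} contains the dependence conditions and the reduction to
exceedances, Theorem~\ref{thm:red}. Examples follow in Section~\ref{sec:ex}.
The main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}. In
Section~\ref{sec:iid} we make it explicit for iid fields and draw consequences
for Fisher's test and circulant matrices. The two theorems are proved in
Sections~\ref{sec:pf1} and~\ref{sec:pf2}, with the help of two lemmas in the
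appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Mixing conditions}
We use the max-norm $\|\cdot\|$ on $\Z^d$. The letters $c,C$ denote positive
constants which do not depend on $n$ and are not the same at each occurrence.
For finite $S,T\subset\Z^d$, let $\beta(S,T)$ be the total variation distance
between the joint law of $(X_s)_{s\in S}$ and $(X_t)_{t\in T}$ and the product
of their laws.

\subsection*{Condition (M1)} For some $\tau>0$ and all disjoint finite $S,T$,
\[
\beta(S,T)\le C\,\#S\,\#T\,\exp\big(-c\,{\rm dist}(S,T)^\tau\big)\,.
\]

\subsection*{Condition (M2)} For some $\delta>0$, all large $x$ and all $h\in\Z^d$,
\[
\P\big(|X_h|>x\mid|X_0|>x\big)\le C\big((1+\|h\|)^{-2d-3}+x^{-\delta}\big)\,.
\]

\begin{remark}
These conditions have the same roles as their namesakes in \cite{DMZZ}: the
first separates distant sites and the second controls the pre-asymptotic
extremogram. Our mixing bound may grow with the sizes of the sets. We need no
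rate of convergence in \eqref{eq:rv}.
\end{remark}

Let $E$ be the Banach space of real arrays $g=(g_h)_{h\in\Z^d}$ with
$\|g\|_*=\sum_h(1+\|h\|)|g_h|<\infty$. Then
\begin{equation}\label{eq:lip}
|\wh g(\omega)|\le\|g\|_*\,,\qquad
|\wh g(\omega)-\wh g(\omega')|\le\|g\|_*\,|\omega-\omega'|_1\,.
\end{equation}
By {\bf (M2)}, $\E[1\wedge|\Xi_h|]\le\gamma(h)^{1/2}\le C(1+\|h\|)^{-d-3/2}$.
Hence $\Xi\in E$ a.s., and \eqref{eq:falpha} makes sense.

\subsection{Asymptotic theory for the clusters of exceedances}\label{sec:clusters}
We fix $p\in(\alpha,2)$ and $K$ with $K(1-p/2)>1+2d/\tau$; in particular
$K>2$. The range and the threshold are
\[
r=\lceil L^{2/\tau}\rceil\,,\qquad u=a_NL^{-K}\,.
\]
{\em For an iid field we take $r=0$ instead.} A site $t$ is an {\em exceedance}
if $|X_t|>u$. Let $(U_t)$ be iid uniform on $[1,2]$ and independent of
everything else; these variables only break ties. An exceedance $t$ is an
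{\em anchor} if $U_t|X_t|>U_s|X_s|$ for all other exceedances $s$ with
$\|s-t\|\le r$. The cluster at $t$ and the cluster intensity are
\[
g^{(t)}=a_N^{-1}\big(X_{t+h}\1(|X_{t+h}|>u,\ \|h\|\le r)\big)_{h\in\Z^d}\,,\qquad
\nu_n=N\,\P(0\mbox{ is an anchor},\ g^{(0)}\in\cdot)\,.
\]
Put $G_n(y)=N\ov F(a_Ny)$. We will often use Potter's bounds: if
$\alpha_-<\alpha<\alpha_+$, then
\[
c\,(z/y)^{\alpha_-}\le G_n(y)/G_n(z)\le C\,(z/y)^{\alpha_+}\,,\qquad L^{-K}/2\le y\le z\,.
\]
With $\mathcal A=\{U_0>U_h|\Xi_h|\mbox{ for all }h\ne0\}$, define a measure on $E$ by
\[
\nu=\int_0^\infty\P(y\,\Xi\in\cdot\,,\ \mathcal A)\,\alpha y^{-\alpha-1}\dif y\,.
\]

\begin{lemma}\label{lem:cluster}
Assume {\bf (M2)}.
\begin{enumerate}
\item[\rm 1.] For $0\le q\le2$ and $z>0$,
$\int_{z<|g_0|\le2z}\|g\|_*^q\dif\nu_n\le Cz^qG_n(z)$.
\item[\rm 2.] Let $z_n\le1$ and $z_nL^K\to\infty$. For each $\vep>0$, the image
of $\nu_n/G_n(z_n)$ under $g\mapsto g/z_n$ converges weakly to $\nu$ on
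$\{g\in E:|g_0|>\vep\}$.
\item[\rm 3.] We have $\nu(|\wh g(\omega)|>y)=f_\alpha(\omega)y^{-\alpha}$ for
$y>0$. The function $f_\alpha$ is continuous and $0<f_*<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Put $x=a_Nz$. We may assume $x\ge u/2$, since otherwise the integral
vanishes. Let $B$ be the event that $0$ is an anchor and $x<|X_0|\le2x$. On
$B$, all exceedances in the cluster are at most $4x$ in modulus. Split their
range into the intervals $(2^{-l}x,2^{1-l}x]$, $l\ge-1$. If $B$ occurs and
$h$ is an exceedance with $|X_h|$ in the $l$th interval, then both $|X_0|$ and
$|X_h|$ exceed $y_l=u\vee(x\wedge2^{-l}x)$. Since
$\ov F(y_l)\le C2^{lp}\ov F(x)$ and $p<2$, condition {\bf (M2)} gives
\[
\E\big[X_h^2\,\1(|X_h|>u);B\big]\le Cx^2\ov F(x)\big((1+\|h\|)^{-2d-3}+u^{-\delta}\big)\,,
\qquad\|h\|\le r\,.
\]
As $r^{d+1}u^{-\delta/2}\to0$, Minkowski's inequality proves the claim for
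$q=2$. It also shows that, uniformly in $z$ and $k\ge1$,
\begin{equation}\label{eq:remote}
\int_{z<|g_0|\le2z}\Big(\sum_{\|h\|>k}(1+\|h\|)|g_h|\Big)^2\dif\nu_n
\le Cz^2G_n(z)\,(k^{-1}+o(1))\,.
\end{equation}
For $q<2$ use H\"older's inequality and $\nu_n(|g_0|>z)\le G_n(z)$.

{\bf 2.} The iid case is immediate. Otherwise put $x=a_Nz_n$, so that
$u/x\to0$, and condition on $|X_0|>\vep x$. First replace $r$ by a fixed $k$ in
the definitions of the anchor and the cluster. The corresponding convergence
follows from \eqref{eq:rv}, because $\P(U_0=U_h|\Xi_h|)=0$. The two notions of
anchor differ only if $|X_h|>\vep x/2$ for some $k<\|h\|\le r$. By {\bf (M2)}
this has conditional probability at most $C/k+o(1)$. By \eqref{eq:remote} and
the conditional tightness of $|X_0|/x$, the remaining coordinates of the
rescaled cluster are negligible in $E$ as $n\to\infty$ and then $k\to\infty$.
The claim follows from Theorem~3.2 in \cite{Bi}.

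{\bf 3.} By definition,
$\nu(|\wh g(\omega)|>y)=y^{-\alpha}\E[|\wh\Xi(\omega)|^\alpha;\mathcal A]$.
We use the time-change formula \cite{BP,WS}. If $J\ge0$ is invariant under
multiplication by positive scalars and vanishes when $g_0=0$, then
$\E[J(\Xi)|\Xi_t|^\alpha]=\E[J((\Xi_{h-t})_h)]$. Take
\[
J(g)=\P\big(\arg\max\nolimits_hU_h|g_h|=0\big)\,|\wh g(\omega)|^\alpha\Big/\sum\nolimits_h|g_h|^\alpha
\]
and sum over $t$. This gives
$\E[|\wh\Xi(\omega)|^\alpha;\mathcal A]=f_\alpha(\omega)$. By parts 1 and 2 and
Fatou's lemma, $\E[\|\Xi\|_*^2;\mathcal A]<\infty$. Hence $f_\alpha$ is finite
and continuous. It does not vanish identically, because $\Xi_0\ne0$.
\end{proof}

Summing part 1 over dyadic levels, we obtain for $0<\vep\le1$,
\begin{equation}\label{eq:mom}
\nu_n(E)\le CL^{2K},\qquad
\int_{|g_0|\le\vep}\|g\|_*^2\dif\nu_n\le C\vep^{2-p},\qquad
\int_{|g_0|\le1}\|g\|_*^p\dif\nu_n\le C\,.
\end{equation}
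Let $(g^1,g^2,\ldots)$ be the points of a Poisson process with intensity
$\nu_n$. By \eqref{eq:mom} and part 2 with $z_n=1$,
\begin{equation}\label{eq:psum}
\sum\nolimits_i\|g^i\|_*^p=O_\P(1)\,.
\end{equation}

\subsection{Asymptotic theory for the Fourier transform of the exceedances}
Let $\phi$ be the logarithm of the modified Bessel function $I_0$, that is,
\[
\phi(y)=\log\frac1{2\pi}\int_0^{2\pi}\ex^{y\cos\theta}\dif\theta\,,\qquad y\ge0\,.
\]
Put $\psi_s(y)=\phi(sy)/s$ for $s>0$, and $\psi_\infty(y)=y$. For a finite
complex vector $z=(z_i)$ define
\[
\|z\|_{(L)}=\inf_{s>0}\Big\{\frac Ls+\sum\nolimits_i\psi_s(|z_i|)\Big\}\,.
\]
The next theorem, proved in Section~\ref{sec:pf1}, removes the phases from the
problem.

\begin{theorem}\label{thm:red}
Assume {\bf (M1)} and {\bf (M2)}. For each $n$, the field and the Poisson
process $(g^i)$ can be defined on one probability space so that
\[
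M_n/a_N=\max_{\omega\in\Pi^d}R_n(\omega)+o_\P(1)\,,\qquad\mbox{where}\quad
R_n(\omega)=\big\|(\wh{g^i}(\omega))_i\big\|_{(L)}\,.
\]
\end{theorem}

\section{Examples of regularly varying random fields}\label{sec:ex}

\subsection{Finite moving averages}
Every $m$-dependent regularly varying field satisfies {\bf (M1)} and
{\bf (M2)}. An example is $X_t=\sum_sw_sZ_{t-s}$, with finitely many non-zero
real weights and iid regularly varying noise. Here $\Xi$ is a random multiple
of a random shift of $w$, so
\begin{equation}\label{eq:ma}
f_\alpha(\omega)=|\wh w(\omega)|^\alpha\Big/\sum\nolimits_s|w_s|^\alpha\,.
\end{equation}
In particular, $f_\alpha\equiv1$ for an iid field.

\subsection{Brown--Resnick fields and max-moving averages}
Let $(X_t)$ be stationary and max-stable with $\P(X_0\le x)=\exp(-x^{-\alpha})$.
Writing $y=x^{-\alpha}$, we have
\[
\P(X_0>x,X_h>x)=(1-\ex^{-y})^2+\ex^{-2y}(\ex^{\gamma(h)y}-1)\le y^2+\gamma(h)\,y\,.
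\]
Dombry and Eyi-Minko \cite{DE} proved that
$\beta(S,T)\le C\sum_{s\in S,t\in T}\gamma(s-t)$. Hence {\bf (M1)} and
{\bf (M2)} hold whenever $\gamma(h)\le C\exp(-c\|h\|^\tau)$.

This covers the two model classes of \cite{DMZZ}. The first is the
Brown--Resnick field \cite{KSH} whose variogram $v$ is a positive multiple of
$|h|^{2H}$, $0<H\le1$, where $\gamma(h)\le\ex^{-v(h)/8}$. The second consists
of the max-moving averages $X_t=\max_sw_sZ_{t-s}$ with Fr\'echet noise and
non-negative, exponentially decaying weights. For these, \eqref{eq:ma} holds
again.

\section{The limit law of the maximum}\label{sec:main}

The centering is built from the deterministic counterpart of $R_n$:
\begin{equation}\label{eq:Bn}
B_n(\omega)=\inf_{s>0}\Big\{\frac Ls+\int_{|g_0|\le1}\psi_s(|\wh g(\omega)|)\dif\nu_n\Big\}\,,
\qquad b_n=\max_\omega B_n(\omega)\,.
\end{equation}
Let $\xi_\alpha$ be the totally skewed $\alpha$-stable variable with
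\[
\log\E\ex^{\ii z\xi_\alpha}=\int_0^\infty\big(\ex^{\ii zy}-1-\ii zy\1(y\le1)\big)
\,\alpha y^{-\alpha-1}\dif y\,.
\]
For $1<\alpha<2$ put
\[
J_\alpha=\int_0^\infty\phi(y)\,\alpha y^{-\alpha-1}\dif y\,,\qquad
\kappa_\alpha=\alpha\,(\alpha-1)^{1/\alpha-1}J_\alpha^{1/\alpha}\,.
\]
Let $\mathcal M=\{\omega:f_\alpha(\omega)=f_*\}$ be the set of peaks.

\subsection*{Condition (P)} For all $\omega,\omega'\in\mathcal M$ we have
$|\wh\Xi(\omega)|=|\wh\Xi(\omega')|$ a.s.

\begin{remark}
Condition {\bf (P)} holds if $\mathcal M=\{\pm\omega_*\}$. It holds for iid
fields and finite moving averages, by \eqref{eq:ma}. It also holds for every
non-negative field: in that case $|\wh\Xi(\omega)|\le\wh\Xi(0)$, and
$\omega\in\mathcal M$ forces equality a.s. So the moving averages and the
max-stable fields of Section~\ref{sec:ex} satisfy {\bf (P)}.
\end{remark}

\begin{theorem}\label{thm:main}
Let $(X_t)$ be stationary and regularly varying with index $\alpha\in[1,2)$,
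and assume {\bf (M1)} and {\bf (M2)}.
\begin{enumerate}
\item[\rm 1.] As $n\to\infty$,
\[
\frac{M_n}{L\,a_{N/L}}\stp\kappa_\alpha f_*^{1/\alpha}\quad(\alpha>1)\,,\qquad\qquad
\frac{M_n}{N\int_{a_{N/L}}^{a_N}\ov F(x)\dif x}\stp f_*\quad(\alpha=1)\,.
\]
\item[\rm 2.] We have $b_n\to\infty$, and the sequence $(M_n/a_N-b_n)$ is tight.
\item[\rm 3.] If {\bf (P)} holds, there is a constant $\mu$ such that
\[
M_n/a_N-b_n\std f_*^{1/\alpha}\,\xi_\alpha+\mu\,.
\]
For an iid field, $f_*=1$ and $\mu=0$.
\end{enumerate}
\end{theorem}

For non-negative fields with $\alpha=1$ we have $f_*=f_1(0)=1$. Hence, for the
max-stable examples with unit Fr\'echet marginals, $M_n/(N\log\log N)\stp1$ and
$M_n/N-b_n\std\xi_1+\mu$.

\section{Example: The iid random field}\label{sec:iid}

Theorem~\ref{thm:main} applies to every iid regularly varying field. A weak
second-order assumption gives the centering in closed form.

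\begin{corollary}\label{cor:iid}
Let $(X_t)$ be iid and regularly varying, with
$\ov F(x)=x^{-\alpha}(1+O(1/\log x))$. Then
\begin{align*}
N^{-1/\alpha}M_n-\kappa_\alpha(\log N)^{1-1/\alpha}
&\std\xi_\alpha-\frac\alpha{\alpha-1}\,,&&1<\alpha<2\,,\\
N^{-1}M_n-\log\log N-\kappa_1&\std\xi_1\,,&&\alpha=1\,,
\end{align*}
where $\kappa_1=1+\int_0^\infty(\phi(y)-y\1(y>1))\,y^{-2}\dif y$.
\end{corollary}

\begin{proof}
Take $a_N=N^{1/\alpha}$. Since $r=0$, we have
$\nu_n(|g_0|>y)=y^{-\alpha}(1+O(1/L))$ for $y\ge L^{-K}$, and $B_n$ is
constant. By the proof of Lemma~\ref{lem:fluct}, the infimum in \eqref{eq:Bn}
may be restricted to $s\ge\sqrt L$. As $\psi_s$ increases with $s$, we may also
assume $s\le L^2$, at the cost of an error $1/L$. In this range, integration by
parts gives, uniformly in $s$,
\[
\int_{|g_0|\le1}\psi_s(|g_0|)\dif\nu_n=(1+O(1/L))\int_0^1\psi_s(y)\,\alpha y^{-\alpha-1}\dif y+o(1)\,.
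\]
We used that $(0,L^{-K})$ contributes at most $CsL^{-K(2-\alpha)}=o(1)$ to the
last integral. That integral equals
$J_\alpha s^{\alpha-1}-\alpha/(\alpha-1)+o(1)$ for $\alpha>1$, and
$\log s+\kappa_1-1+o(1)$ for $\alpha=1$. Minimizing over $s$, with minimizer of
order $L^{1/\alpha}$, we find
$b_n=\kappa_\alpha L^{1-1/\alpha}-\alpha/(\alpha-1)+o(1)$ and
$b_n=\log L+\kappa_1+o(1)$, respectively.
\end{proof}

\subsection{Fisher's test and circulant matrices}
Keep the assumptions of Corollary~\ref{cor:iid}. By Parseval's identity,
$\mathcal T_n=M_n^2/\sum_t(X_t-\ov X)^2$ is, up to the factor $N/(N-1)$, the
ratio of the largest to the average periodogram ordinate. Here $\ov X$ is the
sample mean. It is classical that
$N^{-2/\alpha}\sum_t(X_t-\ov X)^2\std\sum_j\Gamma_j^{-2/\alpha}$, where
$(\Gamma_j)$ are the points of a unit rate Poisson process on $(0,\infty)$.
Therefore
\[
\frac{\mathcal T_n}{\kappa_\alpha^2\,L^{2-2/\alpha}}\std\Big(\sum\nolimits_j\Gamma_j^{-2/\alpha}\Big)^{-1},
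\qquad1<\alpha<2\,.
\]
For $\alpha=1$ the same holds with normalization $(\log L)^2$. This is the null
distribution of Fisher's statistic under infinite variance. The usual critical
values are of order $L$, so they give a test of asymptotic size zero.

For $d=1$, the circulant matrix with first row $(X_1,\ldots,X_n)$ has spectral
norm $M_n\vee|\sum_tX_t|$. Suppose that $\E X_0=0$ if $\alpha>1$, and that
$X_0$ is symmetric if $\alpha=1$. Then $\sum_tX_t=O_\P(a_N)$, while
$M_n/a_N\stp\infty$. Hence Corollary~\ref{cor:iid} also gives the limit law of
the spectral norm.

\subsection{Comments}
We have not treated the boundary case $\alpha=2$. For dependent fields the
centering \eqref{eq:Bn} is given by a formula, but we evaluate it only to first
order. If {\bf (P)} fails, several peaks compete, and beyond the law of large
numbers we prove only tightness.

\section{Proof of Theorem~\ref{thm:red}}\label{sec:pf1}

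We first record a consequence of {\bf (M1)} and induction. Consider sets of
total size $O(N)$ whose mutual distances exceed $r$. The restrictions of the
field to these sets are within total variation distance
$\vep_n=CN^2\ex^{-cL^2}$ of independent ones. In particular,
\begin{equation}\label{eq:pair}
\P(|X_s|>u,|X_t|>u)\le\ov F(u)^2+\vep_n\le CL^{4K}N^{-2}\,,\qquad\|s-t\|>r\,.
\end{equation}

{\bf Step 1. Only the exceedances matter.} Put $Y_t=X_t\1(|X_t|\le u)$. Since
$\sum_{t\in\Lambda_n}\ex^{\ii\lambda\cdot t}=0$ for $\lambda\in\cF_n$, we may
center $Y_t$ without changing its Fourier transform. By Karamata's theorem,
$\E Y_0^2\le Cu^2\ov F(u)$. Split $\Lambda_n$ into the residue classes modulo
$r+1$. Up to an error $\vep_n$, the variables within each class are iid. Apply
Bernstein's inequality to the real and imaginary parts, and take a union bound
over classes and frequencies. With probability tending to one,
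\begin{align*}
\max_{\lambda\in\cF_n}\Big|\sum_{t\in\Lambda_n}Y_t\ex^{\ii\lambda\cdot t}\Big|
&\le C(r+1)^d\,u\,\Big(\sqrt{N\ov F(u)L}+L\Big)\\
&\le Ca_NL^{2d/\tau}\big(L^{1/2-K(1-p/2)}+L^{1-K}\big)=o(a_N)\,.
\end{align*}

{\bf Step 2. The exceedances form clusters.} Consider the following two events.
\begin{itemize}
\item Some exceedance $t$ has a window $t+[-r,r]^d$ which meets both
$\Lambda_n$ and its complement.
\item Some exceedance in $\Lambda_n$ has another exceedance at a distance in
$(r,2r]$.
\end{itemize}
Their probabilities are $O(L^{2K}r/n)$ and, by \eqref{eq:pair},
$O(L^{4K}r^d/N)$. Outside these events, being within distance $r$ is an
equivalence relation on the exceedances in $\Lambda_n$. Each class has exactly
one anchor $t$, and its values are recorded by $g^{(t)}$. Hence
\begin{equation}\label{eq:clsum}
a_N^{-1}\sum_{t\in\Lambda_n}X_t\1(|X_t|>u)\,\ex^{\ii\lambda\cdot t}
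=\sum_{t\in\Lambda_n\ {\rm anchor}}\wh{g^{(t)}}(\lambda)\,\ex^{\ii\lambda\cdot t}\,.
\end{equation}

{\bf Step 3. Poisson approximation.} The point process of the pairs
$(t,g^{(t)})$, with $t\in\Lambda_n$ an anchor, has intensity
${\rm unif}(\Lambda_n)\otimes\nu_n$. We show that it is within total variation
distance $o(1)$ of the Poisson process with this intensity.

Pack $\Lambda_n$ with cubes of side $\ell=\lfloor\sqrt n\rfloor$, separated by
corridors of width $3r+1$. For both processes, the expected number of points
outside the cubes is $O(L^{2K}((r+1)/\ell+\ell/n))=o(1)$. The points in a cube
depend only on the sites within distance $r$ of it. So the cubes are
independent up to an error $\vep_n$.

Let a point process have $k$ points and intensity $\rho$ of total mass
$|\rho|\le1$. Its law on one-point configurations is dominated by $\rho$, and
the missing mass is $\E[k\1(k\ge2)]$. Also $\P(k=0)\ge1-|\rho|$. Hence it is
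within distance $\E[k(k-1)]$ of the process which has intensity $\rho$ and at
most one point. Applying this to a Poisson process too, we see that the
distance to the Poisson law is at most $\E[k(k-1)]+|\rho|^2$.

Distinct anchors are more than $r$ apart. By \eqref{eq:pair}, the bound for one
cube is therefore $C\ell^{2d}L^{4K}N^{-2}$. Its sum over the cubes is
$O(\ell^dL^{4K}/N)=o(1)$.

We can thus couple the field with $(g^i)$ and with iid uniform sites
$T_i\in\Lambda_n$, independent of $(g^i)$, so that
\begin{equation}\label{eq:poisson}
M_n/a_N=\max_{\lambda\in\cF_n}\Big|\sum\nolimits_i\wh{g^i}(\lambda)\,\ex^{\ii\lambda\cdot T_i}\Big|+o_\P(1)\,.
\end{equation}

{\bf Step 4. Maximizing over the phases.} By \eqref{eq:mom} and
\eqref{eq:psum}, with probability tending to one there are at most $L^{2K+1}$
clusters and $\sum_i\|g^i\|_*\le L^{2K+2}$. Condition on such a configuration.
Divide $\Pi^d$ into equal cubic cells with side of order $L^{-2K-3}$. In each
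cell, replace $\wh{g^i}(\lambda)$ by its value at the center of the cell. By
\eqref{eq:lip} this changes the sum in \eqref{eq:poisson} by $O(1/L)$. Since
$\psi_s$ is $1$-Lipschitz, $R_n$ also varies by $O(1/L)$ on each cell.

Apply part 1 of Lemma~\ref{lem:phase} to every cell. The number of cells is
bounded by a power of $L$, so the total failure probability tends to zero.
Apply part 2 to a cell containing a maximizer of $R_n$. This cell contains at
least $cNL^{-d(2K+3)}$ Fourier frequencies. Altogether, with conditional
probability tending to one,
\[
\bigg|\max_{\lambda\in\cF_n}\Big|\sum\nolimits_i\wh{g^i}(\lambda)\ex^{\ii\lambda\cdot T_i}\Big|
-\max_\omega R_n(\omega)\bigg|
\le L^{-\eta}\Big(\sum\nolimits_i\|g^i\|_*^p\Big)^{1/p}+C/L\,.
\]
By \eqref{eq:psum} the right-hand side is $o_\P(1)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf2}

We split $R_n$ into $B_n$ and a random part, and study the two separately. For
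$0<s\le\infty$ put
\[
S_n(\omega,s)=\sum\nolimits_i\psi_s(|\wh{g^i}(\omega)|)-\int_{|g_0|\le1}\psi_s(|\wh g(\omega)|)\dif\nu_n\,,
\qquad S_n(\omega)=S_n(\omega,\infty)\,.
\]

\begin{lemma}\label{lem:fluct}
\begin{enumerate}
\item[\rm 1.] $S_n\std S$ in $C(\Pi^d)$. For each $\omega$, the variable
$S(\omega)$ has the law of $f_\alpha(\omega)^{1/\alpha}\xi_\alpha$ plus a
constant, which is zero in the iid case. Under {\bf (P)}, $S$ is a.s.\ constant
on $\mathcal M$.
\item[\rm 2.] $\sup_\omega|R_n(\omega)-B_n(\omega)-S_n(\omega)|\stp0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\vep<1$ write $S_n=S_n^{\le\vep}+S_n^{>\vep}$, according to the size of
$|g_0|$. By Lemma~\ref{lem:max} and \eqref{eq:mom},
\begin{equation}\label{eq:small}
\E\sup_{\omega,s}|S_n^{\le\vep}(\omega,s)|\le C\vep^{1-p/2}\,.
\end{equation}

{\bf 1.} Let $S^{>\vep}$ be defined like $S_n^{>\vep}(\cdot,\infty)$, with
$\nu$ in place of $\nu_n$. By part 2 of Lemma~\ref{lem:cluster} with $z_n=1$,
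the Poisson points in $\{|g_0|>\vep\}$ converge in distribution. The
compensators converge by the same lemma, part 1 providing uniform
integrability. In view of \eqref{eq:lip},
$S_n^{>\vep}(\cdot,\infty)\std S^{>\vep}$ in $C(\Pi^d)$.

We have $\int_{|g_0|\le\vep}\|g\|_*^2\dif\nu\le C\vep^{2-\alpha}$. By
Lemma~\ref{lem:max}, $S^{>\vep}$ therefore converges uniformly in probability
to a continuous process $S$ as $\vep\downarrow0$. Now \eqref{eq:small} and
Theorem~3.2 in \cite{Bi} give $S_n\std S$.

The variable $S(\omega)$ is infinitely divisible without Gaussian part. By part
3 of Lemma~\ref{lem:cluster}, its L\'evy measure is
$f_\alpha(\omega)\alpha y^{-\alpha-1}\dif y$ on $(0,\infty)$. In the iid case
$|\wh g|=|g_0|$, so $S(\omega)$ has exactly the law of $\xi_\alpha$. Under
{\bf (P)} we have $S(\omega)=S(\omega')$ a.s.\ for
$\omega,\omega'\in\mathcal M$, and we conclude by continuity.

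{\bf 2.} Take $s=L^{1/p}$ and use $\psi_s(y)\le s^{p-1}y^p$, \eqref{eq:mom} and
\eqref{eq:psum}. This gives $\sup_\omega(R_n+B_n)=O_\P(L^{1-1/p})=o_\P(\sqrt L)$.
With probability tending to one, both infima may therefore be restricted to
$s\ge\sqrt L$. The two functions being minimized differ by $S_n(\omega,s)$. So
it suffices to show that
\[
\sup_{\omega,\ s\ge\sqrt L}|S_n(\omega,s)-S_n(\omega)|\stp0\,.
\]
By \eqref{eq:phi2}, the contribution of $\{|g_0|>\vep\}$ is at most
\[
CL^{-1/4}\Big(\sum_{i:|g^i_0|>\vep}\|g^i\|_*^{1/2}+\int_{\vep<|g_0|\le1}\|g\|_*^{1/2}\dif\nu_n\Big)\stp0\,.
\]
The rest is controlled by \eqref{eq:small}. Finally let $\vep\downarrow0$.
\end{proof}

Put $x_n=a_{N/L}/a_N$. Then $G_n(x_n)\sim L$ and $x_n\to0$. By Potter's bounds
$x_n\ge cL^{-2}$, so part 2 of Lemma~\ref{lem:cluster} applies to every
sequence $z_n\in[x_n,1]$.

\begin{lemma}\label{lem:center}
Let $D_n=Lx_n$ if $\alpha>1$, and $D_n=\int_{x_n}^1G_n(y)\dif y$ if $\alpha=1$.
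Then $D_n\to\infty$. Uniformly in $\omega$, the ratio $B_n(\omega)/D_n$
converges to $\kappa_\alpha f_\alpha(\omega)^{1/\alpha}$ if $\alpha>1$, and to
$f_1(\omega)$ if $\alpha=1$.
\end{lemma}

\begin{proof}
{\bf The case $\alpha>1$.} Potter's bounds with $\alpha_->1$ give
$D_n\to\infty$. Substituting $s=\sigma/x_n$, we get
\[
\frac{B_n(\omega)}{D_n}=\inf_{\sigma>0}\Big\{\frac1\sigma+V_n(\omega,\sigma)\Big\}\,,\qquad
V_n(\omega,\sigma)=\frac1L\int_{|g_0|\le1}\psi_\sigma\big(|\wh g(\omega)|/x_n\big)\dif\nu_n\,.
\]
We have $\psi_\sigma(y)\le y\wedge\sigma y^2$. By part 1 of
Lemma~\ref{lem:cluster} and Potter's bounds with $1<\alpha_-<\alpha_+<2$, the
regions $|g_0|\le\vep x_n$ and $|g_0|>x_n/\vep$ contribute arbitrarily little
for small $\vep$, uniformly in $n$ and $\omega$. On the remaining region apply
part 2 with $z_n=x_n$. Together with part 3, this gives
\[
V_n(\omega,\sigma)\to f_\alpha(\omega)J_\alpha\,\sigma^{\alpha-1}\,.
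\]
The convergence is uniform in $\omega$ by \eqref{eq:lip}. It is locally uniform
in $\sigma$, because $V_n$ increases with $\sigma$. The same monotonicity shows
that restricting to $\sigma\le\sigma_1$ changes the infimum by at most
$1/\sigma_1$. Small $\sigma$ are excluded by the term $1/\sigma$. So the infima
converge uniformly in $\omega$, and
$\inf_\sigma(1/\sigma+fJ_\alpha\sigma^{\alpha-1})=\kappa_\alpha f^{1/\alpha}$
for $f\ge0$.

{\bf The case $\alpha=1$.} For fixed $A>1$ we have
$\int_{1/A}^1G_n\to\log A$ and $\int_{x_n}^{Ax_n}G_n\sim Lx_n\log A$. Hence
$D_n\to\infty$ and $Lx_n=o(D_n)$. Put
\[
W_n(\omega)=\int_{x_n<|g_0|\le1}|\wh g(\omega)|\dif\nu_n\,.
\]
Part 1 of Lemma~\ref{lem:cluster} and Potter's bounds give
\[
\int_{|g_0|\le x_n}\|g\|_*^2\dif\nu_n\le CLx_n^2\,,\qquad
\int_{x_n<|g_0|\le1}\|g\|_*^{1/2}\dif\nu_n\le CLx_n^{1/2}\,.
\]
The choice $s=1/x_n$ yields $B_n\le W_n+CLx_n$. Conversely, by \eqref{eq:phi2},
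\[
B_n\ge W_n+\inf_{s>0}\big(L/s-CL\sqrt{x_n/s}\big)\ge W_n-CLx_n\,.
\]
It remains to evaluate $W_n$. By Lemma~\ref{lem:cluster} and \eqref{eq:lip},
uniformly in $\omega$ and $z\in[x_n,1]$,
\[
\int_{z<|g_0|\le2z}|\wh g(\omega)|\dif\nu_n=zG_n(z)\big(f_1(\omega)\log2+o(1)\big)
=(f_1(\omega)+o(1))\int_z^{2z}G_n(y)\dif y\,.
\]
Sum over $z=2^{-l}\ge x_n$, $l\ge1$. The one incomplete level contributes
$O(Lx_n)$. Thus $W_n=(f_1+o(1))D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:red} and Lemma~\ref{lem:fluct},
\[
M_n/a_N=\max_\omega\big(B_n(\omega)+S_n(\omega)\big)+o_\P(1)\,,\qquad\sup_\omega|S_n(\omega)|=O_\P(1)\,.
\]
Hence $M_n/a_N=b_n+O_\P(1)$. Together with Lemma~\ref{lem:center} and $f_*>0$,
this proves parts 1 and 2.

For part 3, let $O$ be an open neighborhood of $\mathcal M$. By
Lemma~\ref{lem:center}, $\sup_{\omega\notin O}B_n(\omega)-b_n\to-\infty$. With
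probability tending to one, the maxima of $B_n$ and of $B_n+S_n$ are therefore
both attained in $O$. In that case
\[
\inf_OS_n\le\max_\omega(B_n+S_n)-b_n\le\sup_OS_n\,.
\]
The two bounds converge in distribution to $\inf_OS$ and $\sup_OS$. Under
{\bf (P)}, both tend a.s.\ to the common value of $S$ on $\mathcal M$ as $O$
shrinks to $\mathcal M$. Its law is given by part 1 of Lemma~\ref{lem:fluct}.
\end{proof}

\appendix
\section{Auxiliary results}

The function $\phi$ is smooth and strictly convex, with $0\le\phi'\le1$ and
$\phi(y)\le y\wedge y^2$. At zero, $\phi(y)\sim y^2/4$. At infinity, the
standard expansions of the Bessel functions give
\[
\phi(y)=y-\tfrac12\log(2\pi y)+O(y^{-1})\,,\quad
\phi'(y)=1-\tfrac1{2y}+O(y^{-2})\,,\quad\phi''(y)=O(y^{-2})\,.
\]
Hence $\iota(y)=y\phi'(y)-\phi(y)$ increases from $0$ to $\infty$, and
\begin{equation}\label{eq:phi1}
y^2\phi''(y)\le C\,\iota(y)\,,\qquad\iota(y)\le Cy^p\,.
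\end{equation}
Moreover, $\psi_s(y)$ is $1$-Lipschitz in $y$, increases from $0$ to $y$ as $s$
runs through $(0,\infty)$, and satisfies
\begin{equation}\label{eq:phi2}
0\le y-\psi_s(y)\le C\sqrt{y/s}\,.
\end{equation}

\begin{lemma}\label{lem:phase}
Let $1<p<2$, $\kappa>0$ and $\eta=(1/p-1/2)/5$. Let $z\in\mathbb C^k$ with
$k\le L^\kappa$, and let $T_1,\ldots,T_k$ be iid uniform on $\Lambda_n$. Put
$Z(\lambda)=\sum_iz_i\ex^{\ii\lambda\cdot T_i}$ and
$|z|_p=(\sum_i|z_i|^p)^{1/p}$. The following bounds hold for all $n$ exceeding
a number which depends only on $p,\kappa,d$.
\begin{enumerate}
\item[\rm 1.] $\P\big(\max_{\lambda\in\cF_n}|Z(\lambda)|>\|z\|_{(L)}+L^{-\eta}|z|_p\big)\le\exp(-L^\eta)$.
\item[\rm 2.] If $\mathcal J\subset\cF_n$ and $\#\mathcal J\ge NL^{-\kappa}$, then
\[
\P\Big(\max_{\lambda\in\mathcal J}|Z(\lambda)|<\|z\|_{(L)}-L^{-\eta}|z|_p\Big)\le C/L\,.
\]
\end{enumerate}
\end{lemma}

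\begin{proof}
By homogeneity we assume $|z|_p=1$. We order the moduli decreasingly, so that
$|z_i|\le i^{-1/p}$. Put $\vartheta=1/p-1/2$, $D=\lceil L^{\kappa+4}\rceil$ and
$R=\|z\|_{(L)}$.

Let $\theta_i$ be iid uniform on $[0,2\pi]$, and let
$Q(x)=\P(\sum_i|z_i|\cos\theta_i>x)$. The cumulant generating function of this
sum is $\Psi(s)=\sum_i\phi(s|z_i|)$. The function
\[
\mathcal I(s)=s\Psi'(s)-\Psi(s)=\sum\nolimits_i\iota(s|z_i|)
\]
increases continuously from $0$ to $\infty$. By \eqref{eq:phi1},
\begin{equation}\label{eq:s}
s^2\Psi''(s)\le C\,\mathcal I(s)\,,\qquad\mbox{and}\qquad
s\ge cL^{1/p}\ \mbox{ whenever }\ \mathcal I(s)\ge L/2\,.
\end{equation}

If $\lambda$ has order $q$ in the group $\Pi^d$, then
$\ex^{\ii\lambda\cdot T_i}$ is uniform on the $q$th roots of unity. Call
$\lambda$ {\em generic} if $q>D$. At most $D^{d+1}$ frequencies are not
generic. For generic $\lambda$, the phases can be coupled with independent
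uniform ones so that each moves by at most $\pi/D$. Moving each phase by
$O(1/D)$ changes $Z(\lambda)$ by at most $\vep_0=C_0L^{-4}$, for a suitable
constant $C_0$.

{\bf 1.} Choose $s$ with $\mathcal I(s)=L$. This $s$ minimizes
$(L+\Psi(s))/s$, so $sR=L+\Psi(s)$. Chernoff's bound and \eqref{eq:s} give
\[
Q(R+L^{-\vartheta})\le\exp(-L-c\sqrt L)\,.
\]
Up to an error $\vep_0$, the modulus of the sum is the largest of its
projections on $D$ equally spaced directions. Hence the probability that
$|Z(\lambda)|>R+L^{-\vartheta}+2\vep_0$ for some generic $\lambda$ is at most
$D\exp(-c\sqrt L)$.

For the other frequencies put $m=\lfloor\sqrt L\rfloor$. By \eqref{eq:phi2},
\[
R\ge\sum_{i\le m}|z_i|+\inf_{s>0}\Big(\frac Ls-\frac C{\sqrt s}\sum_{i\le m}|z_i|^{1/2}\Big)
\ge\sum_{i\le m}|z_i|-CL^{-1/(2p)}\,.
\]
Also $\sum_{i>m}|z_i|^2\le m^{1-2/p}\le CL^{-\vartheta}$, and
$\E\ex^{\ii\lambda\cdot T_i}=0$ for all $\lambda\in\cF_n$. By Hoeffding's
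inequality,
\[
\P\Big(\Big|\sum_{i>m}z_i\ex^{\ii\lambda\cdot T_i}\Big|>L^{-\vartheta/4}\Big)\le4\exp(-cL^{\vartheta/2})\,.
\]
A union bound over the non-generic frequencies completes the proof of part 1.

{\bf 2.} {\em A lower bound for $Q$.} Choose $s$ with
$\mathcal I(s)=L-C_1\sqrt L$, where $C_1$ is a large constant, and put
$\sigma^2=\Psi''(s)$. By \eqref{eq:s}, $2s\sigma\le C_2\sqrt L$ with $C_2$
independent of $C_1$. We take $C_1=C_2+1$. Under the exponential tilt with
parameter $s$, the sum $\sum_i|z_i|\cos\theta_i$ has mean $\Psi'(s)$ and
variance $\sigma^2$. For $x_0=\Psi'(s)-2\sigma$, Chebyshev's inequality gives
\[
Q(x_0)\ge\tfrac34\exp(-\mathcal I(s)-2s\sigma)\ge\tfrac34\exp(-L+\sqrt L)\,.
\]
Since $R\le(L+\Psi(s))/s=\Psi'(s)+C_1\sqrt L/s$, we have
$x_0\ge R-CL^{-\vartheta}$.

Along the points $x_0-2j\vep_0$, $0\le j\le\lceil L^2\rceil$, the function
$\log Q$ increases by at most $L$ in total. So one of its increments is at most
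$1/L$. This gives a point $x\ge R-CL^{-\vartheta}$ with
\begin{equation}\label{eq:goodx}
Q(x-\vep_0)\le\ex^{1/L}Q(x+\vep_0)\,,\qquad Q(x+\vep_0)\ge Q(x_0)\,.
\end{equation}

{\em Nearly independent frequencies.} Call two generic frequencies
{\em related} if $a\lambda+b\lambda'=0$ in $\Pi^d$ for some integers
$(a,b)\ne(0,0)$ with $|a|,|b|\le D$. Then $b\ne0$, and for given $\lambda,a,b$
there are at most $D^d$ solutions $\lambda'$. So each generic frequency has at
most $9D^{d+2}$ relatives. By greedy selection, $\mathcal J$ contains a set
$\mathcal J'$ of at least $NL^{-C}$ generic, pairwise unrelated frequencies.

For distinct $\lambda,\lambda'\in\mathcal J'$, the vector
$(\lambda\cdot T_i,\lambda'\cdot T_i)/(2\pi)$ is uniform on $\Gamma/\Z^2$ for a
lattice $\Gamma\supset\Z^2$. The dual lattice is
$\{(a,b)\in\Z^2:a\lambda+b\lambda'=0\}$, and it has no non-zero vector of
length at most $D$. By the transference theorem \cite{Ba}, the covering radius
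of a planar lattice times the minimal length in its dual is bounded by an
absolute constant. Hence the Voronoi cell of $\Gamma$ has radius $O(1/D)$.
Adding an independent uniform point of this cell makes the vector uniform on
the two-dimensional torus. We do this independently for each $i$. The events
$A_\lambda=\{{\rm Re}\,Z(\lambda)>x\}$ then satisfy
\[
\P(A_\lambda)\ge Q(x+\vep_0)\,,\qquad\P(A_\lambda\cap A_{\lambda'})\le Q(x-\vep_0)^2\,.
\]
By \eqref{eq:goodx} and the Cauchy--Schwarz inequality for the number of events
that occur,
\[
\P\Big(\bigcup_{\lambda\in\mathcal J'}A_\lambda\Big)
\ge\Big(\frac1{\#\mathcal J'\,Q(x_0)}+\ex^{2/L}\Big)^{-1}\ge1-\frac CL\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:max}
Let $\zeta$ be a Poisson process on $E$ with finite intensity $\rho$ such that
$\int\|g\|_*^2\dif\rho<\infty$. Then, with $C$ depending only on $d$,
\[
\E\sup_{\omega\in\Pi^d,\ 0<s\le\infty}\Big|\int\psi_s(|\wh g(\omega)|)\dif(\zeta-\rho)\Big|
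\le C\Big(\int\|g\|_*^2\dif\rho\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P=\rho/\rho(E)$. The functions $g\mapsto\psi_s(|\wh g(\omega)|)$ have the
envelope $\|g\|_*$. Denote its norm in $L^2(P)$ by $A$, and fix $0<\vep<1$.

For fixed $\omega$, the map $s\mapsto\int\psi_s(|\wh g(\omega)|)^2\dif P$ is
continuous and non-decreasing, with values in $[0,A^2]$. Cut the range of $s$
into at most $2\vep^{-2}$ intervals on which it grows by at most $\vep^2A^2$.
Since $(y-x)^2\le y^2-x^2$ for $0\le x\le y$, these intervals define brackets of
size at most $\vep A$. Do this for the $C\vep^{-d}$ points of an $\vep$-net of
$\Pi^d$, and widen each bracket by $\pm\vep\|g\|_*$. By \eqref{eq:lip}, we have
covered the class by $C\vep^{-d-2}$ brackets of size at most $3\vep A$.

The bracketing entropy integral is thus bounded by a constant. By the maximal
inequality in \cite[Theorem~2.14.2]{VW}, for $k$ iid points with law $P$ the
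centered sum has expected supremum at most $C\sqrt k\,A$. Condition on
$k=\zeta(E)$. Replacing the centering $kP$ by $\rho$ costs at most
$|k-\rho(E)|A$. Both bounds have expectation at most $C\rho(E)^{1/2}A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} Banaszczyk, W. (1993) New bounds in some transference theorems in
the geometry of numbers. {\em Math. Ann.} {\bf 296}, 625--635.

\bibitem{BP} Basrak, B. and Planini\'c, H. (2021) Compound Poisson
approximation for regularly varying fields with application to sequence
alignment. {\em Bernoulli} {\bf 27}, 1371--1408.

\bibitem{Bi} Billingsley, P. (1999) {\em Convergence of Probability Measures},
2nd ed. Wiley, New York.

\bibitem{BHS} Bose, A., Hazra, R.S. and Saha, K. (2010) Spectral norm of
circulant type matrices with heavy tailed entries. {\em Electron. Commun.
Probab.} {\bf 15}, 299--313.

\bibitem{DMZZ} Damek, E., Mikosch, T., Zhao, Y. and Zienkiewicz, J. (2022)
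Whittle estimation based on the extremal spectral density of a heavy-tailed
random field. arXiv:2211.03260.

\bibitem{DH} Davis, R.A. and Hsing, T. (1995) Point process and partial sum
convergence for weakly dependent random variables with infinite variance.
{\em Ann. Probab.} {\bf 23}, 879--917.

\bibitem{DM99} Davis, R.A. and Mikosch, T. (1999) The maximum of the
periodogram of a non-Gaussian sequence. {\em Ann. Probab.} {\bf 27}, 522--536.

\bibitem{DM09} Davis, R.A. and Mikosch, T. (2009) The extremogram: a
correlogram for extreme events. {\em Bernoulli} {\bf 15}, 977--1009.

\bibitem{De} Derrida, B. (1981) Random-energy model: an exactly solvable model
of disordered systems. {\em Phys. Rev. B} {\bf 24}, 2613--2626.

\bibitem{DE} Dombry, C. and Eyi-Minko, F. (2012) Strong mixing properties of
max-infinitely divisible random fields. {\em Stochastic Process. Appl.}
{\bf 122}, 3790--3811.

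\bibitem{GK} Gluskin, E.D. and Kwapie\'n, S. (1995) Tail and moment estimates
for sums of independent random variables with logarithmically concave tails.
{\em Studia Math.} {\bf 114}, 303--309.

\bibitem{KSH} Kabluchko, Z., Schlather, M. and de Haan, L. (2009) Stationary
max-stable fields associated to negative definite functions. {\em Ann. Probab.}
{\bf 37}, 2042--2065.

\bibitem{LL} Lin, Z. and Liu, W. (2009) On maxima of periodograms of stationary
processes. {\em Ann. Statist.} {\bf 37}, 2676--2695.

\bibitem{MP} Marcus, M.B. and Pisier, G. (1984) Characterizations of almost
surely continuous $p$-stable random Fourier series and strongly stationary
processes. {\em Acta Math.} {\bf 152}, 245--301.

\bibitem{MRS} Mikosch, T., Resnick, S. and Samorodnitsky, G. (2000) The maximum
of the periodogram for a heavy-tailed sequence. {\em Ann. Probab.} {\bf 28},
885--908.

\bibitem{MZ} Mikosch, T. and Zhao, Y. (2014) A Fourier analysis of extreme
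events. {\em Bernoulli} {\bf 20}, 803--845.

\bibitem{MS} Montgomery-Smith, S.J. (1990) The distribution of Rademacher sums.
{\em Proc. Amer. Math. Soc.} {\bf 109}, 517--522.

\bibitem{VW} van der Vaart, A.W. and Wellner, J.A. (1996) {\em Weak Convergence
and Empirical Processes}. Springer, New York.

\bibitem{WS} Wu, L. and Samorodnitsky, G. (2020) Regularly varying random
fields. {\em Stochastic Process. Appl.} {\bf 130}, 4470--4492.
\end{thebibliography}
\end{document}
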